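# A ROTATION PROOF OF THE FOATA–HAN QUADRUPLE DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han calculated the distribution of (exc, des, maj, fix) over the symmetric group and showed that it is also the distribution of (lec, ides, imaj, pix). We give a short, self-contained proof. The fixed points contribute a simple product, and a rotation of words gives one linear equation for the remaining factor. No cycle decomposition, Lyndon word, determinant or symmetric function is used.

## 1. Introduction

Write $(a;q)_0:=1$ and $(a;q)_n:=(1-a)(1-aq)\cdots(1-aq^{n-1})$ for $n\ge1$. For $r\ge 0$ put

$$
C(r):=\frac{(1-sq)\,(u;q)_r\,(usq;q)_r}{\bigl((u;q)_r-sq\,(usq;q)_r\bigr)\,(uY;q)_{r+1}},\tag{1.1}
$$

and define the coefficients $A_n(s,t,q,Y)$ by

$$
\sum_{n\ge0}A_n(s,t,q,Y)\,\frac{u^n}{(t;q)_{n+1}}=\sum_{r\ge0}t^r\,C(r).\tag{1.2}
$$

Our purpose is to give a direct proof of the combinatorial interpretations of $A_n(s,t,q,Y)$ found by Foata and Han [FoHa08].

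For $\sigma\in\mathfrak S_n$ let $\operatorname{Ligne}\sigma:=\{i:\sigma(i)>\sigma(i+1)\}$ be its descent set. The cardinality of that set is $\operatorname{des}\sigma$ and the sum of its elements is $\operatorname{maj}\sigma$. Let $\operatorname{exc}\sigma$ (resp. $\operatorname{fix}\sigma$) count the $i$ with $\sigma(i)>i$ (resp. $\sigma(i)=i$), and let $\operatorname{inv}\sigma$ count the inversions. The values of Ligne, des, maj, exc at $\sigma^{-1}$ are written $\operatorname{Iligne}\sigma$, $\operatorname{ides}\sigma$, $\operatorname{imaj}\sigma$, $\operatorname{iexc}\sigma$.

A *hook* is a word $y_1\cdots y_m$ with $m\ge2$ distinct letters such that $y_1>y_2<y_3<\cdots<y_m$. Every permutation factors in exactly one way as $\sigma=p\,\tau_1\cdots\tau_k$, with $p$ increasing (possibly empty) and each $\tau_i$ a hook, because the last hook must begin at the last descent. This is Gessel's *hook factorization* [Ge91]. Let $\operatorname{pix}\sigma$ be the length of $p$ and let $\operatorname{lec}\sigma:=\operatorname{inv}\tau_1+\cdots+\operatorname{inv}\tau_k$.

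The two main theorems of [FoHa08] read as follows.

**Theorem 1.1** (fix-version). *For every $n\ge 0$,*
$$\sum_{\sigma\in\mathfrak S_n}s^{\operatorname{exc}\sigma}\,t^{\operatorname{des}\sigma}\,q^{\operatorname{maj}\sigma}\,Y^{\operatorname{fix}\sigma}=A_n(s,t,q,Y).$$

**Theorem 1.2** (pix-version). *For every $n\ge 0$,*
$$\sum_{\sigma\in\mathfrak S_n}s^{\operatorname{lec}\sigma}\,t^{\operatorname{ides}\sigma}\,q^{\operatorname{imaj}\sigma}\,Y^{\operatorname{pix}\sigma}=A_n(s,t,q,Y).$$

We also obtain their two companion results.

**Theorem 1.3.** *The triples $(\operatorname{iexc},\operatorname{fix},\operatorname{Iligne})$ and $(\operatorname{lec},\operatorname{pix},\operatorname{Iligne})$ have the same distribution on $\mathfrak S_n$.*

**Theorem 1.4.** *For every $n\ge 0$,*
$$\sum_{\sigma\in\mathfrak S_n}s^{\operatorname{lec}\sigma}\,q^{\operatorname{inv}\sigma}\,Y^{\operatorname{pix}\sigma}=A_n(s,1,q,Y).$$

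The original proof of Theorem 1.1 combines the Gessel–Reutenauer bijection [GeRe93], the Lyndon factorization, and a four-step bijection that extends a construction of Kim and Zeng [KiZe01] to words. The last ingredient can be replaced by a later calculation of Foata and Han [FoHa07, FoHa11], based on the MacMahon Master Theorem and the first fundamental transformation. The case $t=1$ is due to Shareshian and Wachs, who also deduce the whole of Theorem 1.1 from an identity for quasisymmetric functions [ShWa10]. They prove that identity in three bijective steps, through bicolored necklaces and Lyndon decompositions, and need a further argument to recover "des".

The present proof reads the excedances directly on words. If $D$ is the generating function for the words with no fixed letter, then the rotation
$$x_1x_2\cdots x_n\longmapsto (x_n-1)\,x_1\cdots x_{n-1}$$
shows that

$$
\frac{D}{(usq;q)_r}-1=sq\left(\frac{D}{(u;q)_r}-1\right).\tag{1.3}
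$$

The fraction (1.1) is the solution of this equation, multiplied by the contribution $1/(uY;q)_{r+1}$ of the fixed letters.

The ingredients have the following sources.

- The coding of Section 2 is MacMahon's classical method. It is used in [FoHa08] for the pix-version, and identity (4.1) below also comes from that paper's treatment of hooks.
- Deleting and reinserting fixed points, as in Lemma 3.1, is an idea of Wachs [Wa89]. The closest statement we know is a lemma of Eriksen, Freij and Wästlund [ErFrWa09] for permutations with descending blocks; see also [HaXi09].
- On permutations, the rotation is the classical shift $\sigma(i)\mapsto\sigma(i)+1 \pmod n$ that relates weak and strict excedances (see [FoSch70]). On words, it is the familiar rotation of the extended affine symmetric group. Affine permutations and their translations have recently been connected with Eulerian quasisymmetric functions by Liao and Zhu [LiZh26] and by Zhu [Zh26].

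What appears to be new is that this shift, lifted to words, also keeps track of "des" and "maj" and yields (1.3). The short proof of Lemma 4.1 also appears to be new.

Theorem 1.1 is proved in Sections 2 and 3. Theorems 1.2 and 1.3 follow in Section 4, and Theorem 1.4 in Section 5.

## 2. From permutations to words

Let $W(r)$ be the set of all words on the alphabet $\{0,1,\dots,r\}$, the empty word included. For $w=x_1\cdots x_n$ put $\lambda w:=n$ and $\operatorname{tot}w:=x_1+\cdots+x_n$. Label the letters of $w$ with $1,2,\dots,n$, from the largest to the smallest, equal letters being labelled from left to right. Let $\pi_w(j)$ be the label of $x_j$ and let $\sigma_w:=\pi_w^{-1}$.

By this definition, $\sigma_w$ equals a given $\sigma\in\mathfrak S_n$ if and only if the letters $c_i:=x_{\sigma(i)}$ satisfy

$$
r\ge c_1\ge\cdots\ge c_n\ge0,\qquad c_i>c_{i+1}\ \text{ for } i\in\operatorname{Ligne}\sigma.\tag{2.1}
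$$

Put $c_0:=r$, $c_{n+1}:=0$ and $e_i:=c_i-c_{i+1}$ for $0\le i\le n$. As $r$ and $w$ vary, the $e_i$ are arbitrary nonnegative integers, subject only to $e_i\ge1$ for $i\in\operatorname{Ligne}\sigma$. Since $r=\sum e_i$ and $\operatorname{tot}w=\sum i\,e_i$, we get

$$
\sum_{r\ge0}t^r\sum_{w\in W(r),\ \sigma_w=\sigma}q^{\operatorname{tot}w}=\frac{t^{\operatorname{des}\sigma}q^{\operatorname{maj}\sigma}}{(t;q)_{n+1}}.\tag{2.2}
$$

Define the *displacement* of the letter $x_j$ to be its position minus its label:

$$
d_j:=j-\pi_w(j)=\#\{i<j:x_i<x_j\}-\#\{i>j:x_i>x_j\}.\tag{2.3}
$$

Call that letter *excedent* if $d_j>0$ and *fixed* if $d_j=0$. Let $\operatorname{exc}w$ and $\operatorname{fix}w$ be the numbers of such letters. For $k=\pi_w(j)$ we have $d_j=\sigma_w(k)-k$, so that $\operatorname{exc}w=\operatorname{exc}\sigma_w$ and $\operatorname{fix}w=\operatorname{fix}\sigma_w$. By (2.2), Theorem 1.1 will follow once we show that

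$$
\sum_{w\in W(r)}s^{\operatorname{exc}w}\,q^{\operatorname{tot}w}\,Y^{\operatorname{fix}w}\,u^{\lambda w}=C(r).\tag{2.4}
$$

For instance, with
$$
\begin{array}{rcrrrrrr}
w&=&2&0&3&\mathbf 1&\mathbf 1&2\\
\pi_w&=&2&6&1&4&5&3\\
d&=&-1&-4&2&0&0&3
\end{array}
$$
we have $\sigma_w=3\,1\,6\,4\,5\,2$ and $\operatorname{exc}w=\operatorname{fix}w=2$. The fixed letters are in boldface.

## 3. The rotation and the proof of Theorem 1.1

From now on $r$ is fixed. Given $w\in W(r)$, let $M$ be the multiset of its fixed letters and let $v$ be the word left when they are all deleted. In the example, $v=2\,0\,3\,2$ and $M=\{1,1\}$.

**Lemma 3.1.** *The map $w\mapsto(v,M)$ is a bijection of $W(r)$ onto the set of pairs formed by a word $v\in W(r)$ with no fixed letter and a finite multiset $M$ of letters from $\{0,\dots,r\}$. Moreover $\operatorname{exc}v=\operatorname{exc}w$.*

*Proof.* A fixed letter has its position equal to its label. When it is deleted, the remaining positions and the remaining labels are renumbered by the same increasing map. Hence every other displacement stays positive, zero or negative, as it was. In particular $v$ has no fixed letter and $\operatorname{exc}v=\operatorname{exc}w$.

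By induction on the size of $M$, it remains to show that inserting a given letter $a$ into a given word $x_1\cdots x_n$, so that it is fixed, produces exactly one word. If $a$ is inserted after the first $k$ letters, its displacement is
$$g(k)=\#\{i\le k:x_i<a\}-\#\{i>k:x_i>a\}.$$
We have $g(0)\le0\le g(n)$, and $g(k)-g(k-1)$ equals $1$ if $x_k\ne a$ and $0$ if $x_k=a$. So $g$ has a zero. Any two zeros are separated only by letters equal to $a$, and therefore give the same word. ∎

Take commuting variables $X_0,\dots,X_r,Z_0,\dots,Z_r$ and write $X_w:=X_{x_1}\cdots X_{x_n}$. Let $D:=\sum_v s^{\operatorname{exc}v}X_v$, the sum being over the words $v\in W(r)$ with no fixed letter. Lemma 3.1 gives

$$
\sum_{w\in W(r)}s^{\operatorname{exc}w}\prod_{j:\,d_j\ne0}X_{x_j}\prod_{j:\,d_j=0}Z_{x_j}=\frac{D}{(1-Z_0)\cdots(1-Z_r)}.\tag{3.1}
$$

Let $W'$ (resp. $W''$) be the set of nonempty words in $W(r)$ that have no fixed letter equal to $0$ (resp. equal to $r$).

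**Lemma 3.2.** *The rotation $w=x_1\cdots x_n\mapsto Rw:=(x_n-1)\,x_1\cdots x_{n-1}$ is a bijection of $W'$ onto $W''$, and*
$$\operatorname{exc}w+\operatorname{fix}w=\operatorname{exc}Rw+1,\qquad \operatorname{tot}w=\operatorname{tot}Rw+1.$$

*Proof.* By (2.3), a letter $0$ is fixed exactly when only $0$'s follow it, and a letter $r$ is fixed exactly when only $r$'s precede it. So $W'$ consists of the nonempty words that do not end with $0$, and $W''$ of those that do not begin with $r$. The bijectivity and the formula for "tot" are then clear.

Let $j<n$. In $w$, the last letter contributes $-1$ to the displacement of $x_j$ if $x_n>x_j$, and $0$ otherwise. In $Rw$, the new first letter $x_n-1$ contributes $0$ if $x_n>x_j$, and $+1$ otherwise. In both cases the displacement of $x_j$ increases by $1$. Thus $x_j$ is excedent in $Rw$ if and only if it is excedent or fixed in $w$. Finally, by (2.3), a last letter is always excedent or fixed, while a first letter is never excedent. ∎

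For the word of the previous example we get
$$
\begin{array}{rcrrrrrr}
Rw&=&1&2&0&3&1&1\\
d&=&-2&0&-3&3&1&1
\end{array}
$$
and $\operatorname{exc}Rw=3=2+2-1$.

*Proof of Theorem 1.1.* Put $X_a:=uq^a$ for all $a$. Apply (3.1) first with $Z_0=0$ and $Z_a=suq^a$ for $a>0$, then with $Z_r=0$ and $Z_a=uq^a$ for $a<r$. After removing the empty word we obtain

$$
\sum_{w\in W'}s^{\operatorname{exc}w+\operatorname{fix}w}q^{\operatorname{tot}w}u^{\lambda w}=\frac{D}{(usq;q)_r}-1,
$$
$$
\sum_{w\in W''}s^{\operatorname{exc}w}q^{\operatorname{tot}w}u^{\lambda w}=\frac{D}{(u;q)_r}-1.
$$

By Lemma 3.2 the first sum is $sq$ times the second. This is equation (1.3), whose solution is
$$D=\frac{(1-sq)\,(u;q)_r\,(usq;q)_r}{(u;q)_r-sq\,(usq;q)_r}.$$
By (3.1) with $Z_a=Yuq^a$, the left-hand side of (2.4) equals $D/(uY;q)_{r+1}$, which is $C(r)$. ∎

## 4. Hooks and the proofs of Theorems 1.2 and 1.3

In this section the $X_a$ are again independent variables. Let
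$$N:=\prod_{a=0}^r\frac1{1-X_a}$$
be the generating function for the nonincreasing words. As in [FoHa08], an *$H$-word* is a word $h=x_1\cdots x_m$ with $m\ge2$ and $x_1<x_2\ge x_3\ge\cdots\ge x_m$. Let $\ell(h)$ be the number of its letters greater than $x_1$, and put $K:=\sum_h s^{\ell(h)}X_h$, the sum being over the $H$-words in $W(r)$.

For $i<j$ we have $\pi_w(i)>\pi_w(j)$ if and only if $x_i<x_j$. Consequently, a factor of $\pi_w$ is increasing (resp. a hook) exactly when the corresponding factor of $w$ is nonincreasing (resp. an $H$-word $h$), and in the second case the hook has $\ell(h)$ inversions. For instance, the factorization $2\mid 6\,1\,4\mid 5\,3$ of $\pi_w$ corresponds to $w=2\mid0\,3\,1\mid1\,2$. Every word is therefore, in a unique way, a nonincreasing word followed by a sequence of $H$-words, and

$$
\sum_{w\in W(r)}s^{\operatorname{lec}\pi_w}\,Y^{\operatorname{pix}\pi_w}X_w=\frac1{1-K}\prod_{a=0}^r\frac1{1-YX_a}.\tag{4.1}
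$$

**Lemma 4.1.** *We have $D=1/(1-K)$.*

*Proof.* Place a letter $a$ in front of a word $w$. The new letter is not excedent. By (2.3), the displacements of the letters greater than $a$ increase by $1$ and the others do not change. Hence $\operatorname{exc}(aw)$ is $\operatorname{exc}w$ plus the number of fixed letters of $w$ greater than $a$.

Now sum $s^{\operatorname{exc}}X$ over all words, sorting the nonempty ones by their first letter. Applying (3.1) on both sides gives
$$
DN=1+D\sum_{a=0}^r X_a\prod_{b>a}\frac1{1-sX_b}\prod_{b\le a}\frac1{1-X_b}.
$$
The sum over $a$ enumerates the words made of a letter $a$ followed by a nonincreasing word, with a factor $s$ for each letter greater than $a$. Such a word is either a nonempty nonincreasing word or an $H$-word. So $DN=1+D\,(N-1+K)$, that is, $D(1-K)=1$. ∎

*Proof of Theorem 1.3.* By Lemma 4.1, the series (4.1) coincides with (3.1) taken at $Z_a=YX_a$. As $\operatorname{exc}w=\operatorname{iexc}\pi_w$ and $\operatorname{fix}w=\operatorname{fix}\pi_w$, the pairs $(\operatorname{iexc},\operatorname{fix})\,\pi_w$ and $(\operatorname{lec},\operatorname{pix})\,\pi_w$ have the same distribution when $w$ runs over the rearrangements of any given word.

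Let $S\subseteq\{1,\dots,n-1\}$. Taking $r$ large enough, choose a nonincreasing word $c_1\cdots c_n$ such that $c_i>c_{i+1}$ exactly when $i\in S$. By (2.1), the map $w\mapsto\pi_w$ is a bijection from the rearrangements of this word onto $\{\pi\in\mathfrak S_n:\operatorname{Iligne}\pi\subseteq S\}$. The two pairs are thus equidistributed on each of these sets. By inclusion-exclusion they are also equidistributed on each set $\{\pi:\operatorname{Iligne}\pi=S\}$. ∎

*Proof of Theorem 1.2.* Since Iligne determines ides and imaj, Theorem 1.3 shows that $(\operatorname{lec},\operatorname{ides},\operatorname{imaj},\operatorname{pix})$ is distributed as $(\operatorname{iexc},\operatorname{ides},\operatorname{imaj},\operatorname{fix})$. Replace each permutation by its inverse and apply Theorem 1.1. ∎

## 5. Proof of Theorem 1.4

This last argument is Gessel's hook count with inversions recorded. It is included for completeness.

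Let $e_q(u):=\sum_{n\ge0}u^n/(q;q)_n=1/(u;q)_\infty$. Multiplying (1.2) by $1-t$ and setting $t=1$ amounts to letting $r\to\infty$ in $C(r)$, coefficientwise in $u$ and $q$. Thus

$$
\sum_{n\ge0}A_n(s,1,q,Y)\frac{u^n}{(q;q)_n}=\frac{(1-sq)\,e_q(Yu)}{e_q(squ)-sq\,e_q(u)}.\tag{5.1}
$$

On a given set of $m$ letters there is exactly one hook with $i$ inversions for each $i=1,\dots,m-1$, and there are no other hooks. A permutation $p\,\tau_1\cdots\tau_k$ with factors of lengths $m_0,m_1,\dots,m_k$ is therefore specified by the sets of letters of its factors and by arbitrary numbers $\operatorname{inv}\tau_j\in\{1,\dots,m_j-1\}$.

The inversions inside the factors number "lec". The other inversions depend only on the sets of letters. By MacMahon's inversion formula [An76, chap. 3], their generating polynomial over all choices of these sets is $(q;q)_n/\bigl((q;q)_{m_0}\cdots(q;q)_{m_k}\bigr)$. Hence

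$$
\sum_{n\ge0}\frac{u^n}{(q;q)_n}\sum_{\sigma\in\mathfrak S_n}s^{\operatorname{lec}\sigma}q^{\operatorname{inv}\sigma}Y^{\operatorname{pix}\sigma}
=e_q(Yu)\Bigl(1-\sum_{m\ge2}\frac{sq-(sq)^m}{1-sq}\,\frac{u^m}{(q;q)_m}\Bigr)^{-1}.
$$

The expression in parentheses equals $\bigl(e_q(squ)-sq\,e_q(u)\bigr)/(1-sq)$, so this series is the right-hand side of (5.1). ∎
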